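# Non-reduced limits of curves on algebraic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the following question: *Let $V$ be a family of integral curves of geometric genus $g$ on a smooth complex projective surface, and let $J$ be an effective divisor. How large are the components of the locus of limit curves that contain $J$?* We bound their codimension in terms of the drop in genus and the tangency between $J$ and the residual curve. The bound is sharp, and $J$ may have arbitrary singularities and multiplicities. On a K3 surface, and in any class, we deduce that the residual curve moves freely whenever it is transverse to $J$. We use this to describe the boundary divisors of Severi varieties, and to lift degenerations of the residual curve to degenerations through integral curves.

## 1. Introduction

Harris' solution of the Severi problem [Har86] starts by forcing a plane curve to contain a line, and by determining the family in which the residual curve moves. The same step underlies the recursion of Caporaso and Harris [CH98]. For toric surfaces with $h$-transverse polygon, Christ, He and Tyomkin [CHT22] control the degenerations tropically, and prove that every component of a Severi variety contains the rational curves in its closure.

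On an arbitrary surface this approach meets a basic difficulty. A limit curve may contain multiple components that one did not ask for, and about which nothing is known. K3 surfaces illustrate this well. In the primitive class of a general K3 surface all curves are integral. There, Chen [Che19] proved that every component of a Severi variety of positive genus degenerates to smaller genus, and Bruno and Lelli-Chiesa [BLC21] proved irreducibility in genus at least four. In the multiples of the primitive class, which are the subject of a conjecture of Dedieu [Ded09], limit curves contain multiples of rational curves. These rational curves are expected to be nodal, but Chen's theorem [Che02] covers only the primitive class. Moreover, the spaces of stable maps have components of excess dimension at such limits, so the usual dimension counts do not apply.

In this paper we prove a dimension theorem for such limits that requires no information about the multiple components. We do not solve the Severi problem for any new class of surfaces, and we do not prove Dedieu's conjecture. Our results describe degenerations of a given type when they occur; they do not show that every component has one.

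### 1.1. The main results

We work over $\mathbb C$. Let $S$ be a smooth projective surface and $\mathcal L$ a line bundle on $S$. For $V\subset|\mathcal L|$ and an effective divisor $J$, set
$$\overline V_J:=\{F\in|\mathcal L(-J)|\;:\;F+J\in\overline V\}.$$
For a reduced curve $F$ with $c(F)$ irreducible components, let $\gamma(F)$ be the sum of their geometric genera, and set $p_g(F):=\gamma(F)-c(F)+1$. If $F$ and $J$ have no common component, set
$$\tau(F,J):=\sum_{q\in F\cap J}\Big((F\cdot J_{\rm red})_q+\delta_q(F)-b_q(F)\Big),$$
where $\delta_q$ is the delta invariant and $b_q$ is the number of branches. A point at which two smooth branches have contact of order $w$ contributes $w-1$. We say that $F$ is *transverse* to $J$ if $\tau(F,J)=0$. This means that $F$ and $J_{\rm red}$ are smooth and transverse at their common points. It imposes nothing on $J$ elsewhere.

**Main Theorem.** *Let $V\subset|\mathcal L|$ be an irreducible locally closed set of integral curves of geometric genus $g$. Let $J\ne0$ be an effective divisor, and $Y$ an irreducible component of $\overline V_J$. Assume that a general $F\in Y$ is non-zero and reduced, and has no component in common with $J$. Let $\Omega$ be a rational $2$-form whose divisor contains no component of $J$, and whose polar divisor $P$ is disjoint from $F\cap J$. Then:*

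1. $\dim V-\dim Y\le g-p_g(F)+\tau(F,J)+P\cdot J$.
2. *If $P$ is disjoint from $F+J$, then $\dim V-\dim Y\le g-\gamma(F)+\tau(F,J)$.*

A form $\Omega$ as in the theorem exists on every surface. Part (2) applies to every $J$ if $|K_S|$ is non-empty and has no fixed component. The family $V$ need not be a Severi variety. Section 6 shows that both bounds are attained, the second one for $J$ of any multiplicity.

Suppose that $P$ is anticanonical, for instance the boundary of a smooth toric surface, and that $V$ is a component of a Severi variety. Then (1) gives
$$\dim Y\ge -K_S\cdot F+p_g(F)-1-\tau(F,J).$$
For a line $J\subset\mathbb P^2$ and $F$ smooth along $J$, the right-hand side is the dimension of the generalized Severi variety of [CH98] with the same contact orders at unassigned points.

Applying (2) to a one-parameter family gives an obstruction to smoothing.

**Corollary 1.1.** *Let $F\neq0$ be a reduced curve transverse to $J\ne0$. Assume that $S$ has a holomorphic $2$-form that vanishes identically on no component of $J$. If $F+J$ is a limit of integral curves of geometric genus $g$ in $|F+J|$, then $g>\gamma(F)$.*

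In particular, trees of rational curves attached transversally to $F$ cannot be smoothed without raising the genus. This is classical when $F+J$ is nodal. Here the trees may be multiply covered, and their images may have any singularities.

For Severi varieties on K3 surfaces we give three applications, all valid in every class and for every Picard rank.

- Theorem 5.2 identifies the components $Y$. If one member is transverse to $J$, then the irreducible components of $F$ move independently in full Severi varieties.
- Theorem 5.3 describes the divisors of non-integral curves in the closure of a Severi variety. For plane curves, the boundary divisors were studied by Diaz and Harris [DH88].
- Theorem 5.4 concerns the degeneration question of [CHT22]. It turns a degeneration of the residual curve into a degeneration of the original curve to an integral curve of genus $g-1$.

### 1.2. The approach

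We rescale the linear system so that the sheets of a curve that approach $J$ lie at distance $O(\theta)$ from it, for a small parameter $\theta$. This is a weighted deformation to the normal cone of $|\mathcal L(-J)|$ in $|\mathcal L|$. The rescaled tangent spaces of $V$ converge, and the limit projects to the tangent space of $Y$. It remains to bound the kernel of this projection.

A tangent vector to $V$ defines a differential on the normalization. We impose linear conditions on this differential, as many as the right-hand side of the theorem. They force it to have size $o(\theta)$ near $J$ whenever it tends to zero along $F$. Such a differential is too small to move the rescaled sheets, so the limit tangent vector vanishes. The estimate is a form of the area theorem for univalent functions. It is an integral estimate, and so the singularities of $J$ away from $F$ play no role.

Corollary 1.1 has the same flavour as Speyer's well-spacedness condition [Spe14], its local version in [CHT22], and the ghost bubble censorship of Ekholm and Shende [ES22]. Those obstructions concern contracted or flattened components of positive genus, whereas ours concerns non-contracted rational ones.

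### 1.3. The structure of the paper

Section 2 fixes notation. Section 3 constructs the rescaling. Section 4 contains the estimate and the proof of the Main Theorem. Section 5 treats K3 surfaces, and Section 6 gives examples.

## 2. Notation and terminology

### 2.1. Curves

The *genus* of an integral curve is its geometric genus. The *Severi variety* $V_{g,\mathcal L}\subset|\mathcal L|$ is the locus of integral curves of genus $g$. For a compact oriented surface $\Sigma$ with boundary, $c(\Sigma)$ denotes the number of its connected components and $g(\Sigma)$ the sum of their genera. Norms of $1$-forms on Riemann surfaces are $L^2$-norms, which depend only on the complex structure.

### 2.2. Tangent vectors and differentials

Let $s\in H^0(\mathcal L)$ define an integral curve $C$ not contained in the divisor of $\Omega$, and let $\nu\colon\widetilde C\to C$ be the normalization. For $t\in H^0(\mathcal L)$, let $\eta(t)$ be the residue of $(t/s)\Omega$ along $C$, viewed as a meromorphic differential on $\widetilde C$. If $\Omega=\omega\,dx\wedge dy$ in local coordinates, then
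$$\eta(t)=\frac{\omega\,t\,dx}{\partial s/\partial y}.\tag{2.1}$$

The following is standard; compare [DS17].

**Lemma 2.1.** *There is a dense open set $V^\circ$ of smooth points of $V$ with the following property. If $[s]\in V^\circ$ and $t$ is tangent at $s$ to the cone over $V$, then the polar divisor of $\eta(t)$ is at most $\nu^*P$.*

*Proof.* By generic smoothness, the normalizations form a smooth family $\mathcal C\to V^\circ$ over a smooth dense open subset, with a morphism $f\colon\mathcal C\to S$. Lift the given tangent vector locally to $\mathcal C$ and contract $f^*\Omega$ with the lift. The restriction of the result to the fiber does not depend on the lift, and its poles are bounded by $\nu^*P$. Where $C$ is a graph $y=y(x)$, its velocity is $-t/(\partial s/\partial y)$. Hence this differential is (2.1). ∎

## 3. The weighted degeneration

We keep the notation of the Main Theorem. Let $\mathcal V\to\overline V$ be the normalization, and $\mathcal V_J\subset\mathcal V$ the locus of curves containing $J$. Every component of $\overline V_J$ is the image of a component of $\mathcal V_J$. We may therefore let $Y$ denote a component of $\mathcal V_J$, and we do so throughout Sections 3 and 4.

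### 3.1. Rescaling the linear system

Write $J=\sum m_iR_i$, with the $R_i$ distinct and integral, and set $m:=\max m_i$. For $0\le a\le m$ define
$$W_a:=\{s\in H^0(\mathcal L)\;:\;\operatorname{ord}_{R_i}s\ge m_i-a\text{ for all }i\}.$$
Thus $W_0$ consists of the sections vanishing on $J$, and $W_m=H^0(\mathcal L)$. Set $U_0:=W_0$, and choose complements $W_a=W_{a-1}\oplus U_a$. For $\sigma=\sum\sigma^{(a)}$ with $\sigma^{(a)}\in U_a$, and for $\theta\in\mathbb C$, set
$$\theta*\sigma:=\sum_a\theta^a\sigma^{(a)}.$$
Let $\operatorname{pr}\colon H^0(\mathcal L)\to U_0$ be the projection.

Choose a linear form $\ell$ that vanishes on all $U_a$ with $a>0$, and does not vanish identically on $Y$. We restrict everything to the affine chart $\{\ell=1\}$ of $|\mathcal L|$. Then a point $v\in\mathcal V$ has a well-defined equation $s(v)$, and the tangent spaces of $V$ are subspaces of $\ker\ell$.

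**Lemma 3.1.** *Let $v\in Y$ be general. There are points $v_n\in\mathcal V$ over $V^\circ$ with $v_n\to v$, and non-zero numbers $\theta_n\to0$, such that:*

1. *$s(v_n)=\theta_n*\sigma_n$, where $\sigma_n$ converges to some $\sigma$ with $\sigma^{(0)}=s(v)$;*
2. *the subspaces $E_n:=\theta_n^{-1}*T_{s(v_n)}V$ converge to a subspace $E$ with $\dim\operatorname{pr}(E)\le\dim Y$.*

*The $v_n$ can be chosen outside any given nowhere dense analytic subset of a neighbourhood of $v$.*

*Proof.* Consider the variety of triples $(v',\theta,\sigma)\in\mathcal V\times\mathbb C\times\{\ell=1\}$ with $s(v')=\theta*\sigma$. It is finite over $\mathbb C\times\{\ell=1\}$, and its open subset $\theta\neq0$ is isomorphic to $\mathcal V\times\mathbb C^*$. Let $X$ be the normalization of the closure of this open subset. The divisor $X_0:=\{\theta=0\}$ has pure dimension $\dim V$.

On $X_0$ we have $s(v')=\sigma^{(0)}$, so $X_0$ maps to $\mathcal V_J$. This map is surjective, because for $v'\in\mathcal V_J$ the triple $(v',\theta,s(v'))$ satisfies the equation for all $\theta$. Hence some component $\mathcal E$ of $X_0$ dominates $Y$.

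Let $e\in\mathcal E$ be a general point, with image $v$. Then $X$ and $\mathcal E$ are smooth at $e$, and there are local coordinates $(\pi,\mathbf z)$ in which $\theta$ is a power of $\pi$. The map $\sigma|_{\mathcal E}$ is finite, hence an immersion at $e$. Let $E$ be the image of its differential. Since $\operatorname{pr}\circ\,\sigma$ factors through $Y$ on $\mathcal E$, we have $\dim\operatorname{pr}(E)\le\dim Y$.

For small $\pi\ne0$, the map $\mathbf z\mapsto\theta*\sigma(\pi,\mathbf z)$ is an immersion of a manifold of dimension $\dim V$ into $\overline V$. At a point over $V^\circ$, the rescaled tangent space of $V$ is therefore spanned by the derivatives $\partial\sigma/\partial z_i$. These converge to a basis of $E$ as $(\pi,\mathbf z)\to e$. Any sequence of general points of $X$ converging to $e$ gives the result. ∎

Fix such sequences. Write $s_n:=s(v_n)$, let $C_n$ be the curve it defines, and let $\Gamma=F+J$ be the limit curve.

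### 3.2. The sheets near $J$

Let $p\in R_i$ be a smooth point of $\Gamma_{\rm red}$. Choose coordinates $(x,y)$ at $p$ with $R_i=\{y=0\}$, and trivialize $\mathcal L$. For $\xi\in H^0(\mathcal L)$ set
$$\xi^\sharp(x,w):=\sum_{a=0}^{m_i}\left.\frac{\xi^{(a)}}{y^{m_i-a}}\right|_{y=0}w^{m_i-a}.$$

**Lemma 3.2.**

1. *If $\xi_n\to\xi$, then $\theta_n^{-m_i}(\theta_n*\xi_n)(x,\theta_nw)\to\xi^\sharp(x,w)$ locally uniformly.*
2. *There are a constant $K$ and a neighbourhood of $p$ in which $C_n\subset\{|y|\le K|\theta_n|\}$ for large $n$. The polynomial $\sigma^\sharp(x,\cdot)$ has degree $m_i$, and its roots lie in $|w|\le K$.*
3. *Suppose that $\xi^{(0)}=0$, and that $\xi^\sharp$ vanishes identically near one such point of each $R_i$. Then $\xi=0$.*

*Proof.* Part (1) follows from the definitions; the terms with $a>m_i$ tend to zero.

For (2), note that $p\notin F$. Hence $\sigma_n^{(0)}/y^{m_i}$ is bounded away from zero near $p$. For $a\geq1$, the term $\theta_n^a\sigma_n^{(a)}$ is $O(|\theta_n|^a|y|^{\max(m_i-a,0)})$. Where $|y|\ge K|\theta_n|$ this is $O(|y|^{m_i}/K)$, so $s_n\ne0$ there once $K$ is large. The same estimate applies to $\sigma^\sharp$.

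In (3), the hypothesis gives $\operatorname{ord}_{R_i}\xi^{(a)}\ge m_i-a+1$ for $1\le a\le m_i$. For $a>m_i$ this inequality is automatic. Thus $\xi^{(a)}\in W_{a-1}\cap U_a=0$. ∎

The next lemma says that a differential of size $o(\theta_n)$ does not move the rescaled sheets.

**Lemma 3.3.** *Let $\xi_n\to\xi$ with $\xi^{(0)}=0$, and let $\eta_n:=\eta(\theta_n*\xi_n)$ on $\widetilde C_n$. Suppose that $\Omega$ is regular and non-zero at $p$, and that the norm of $\eta_n$ over a neighbourhood of $p$ is $o(|\theta_n|)$. Then $\xi^\sharp=0$.*

*Proof.* Write $\Omega=\omega\,dx\wedge dy$. For $j\ge0$, consider the holomorphic function
$$h_{j,n}(x):=\frac1{2\pi i}\oint_{|y|=2K|\theta_n|}y^j\,\frac{\omega\cdot(\theta_n*\xi_n)}{s_n}\,dy .$$
By (2.1), away from the branch points of $x$ it is the sum of $y^j\eta_n/dx$ over the $m_i$ sheets of $C_n$. By Lemma 3.2(2) and the Cauchy–Schwarz inequality, its $L^2$-norm on a small disc is $o(|\theta_n|^{j+1})$.

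Substitute $y=\theta_nw$ and use Lemma 3.2(1). This gives
$$0=\lim_n\theta_n^{-j-1}h_{j,n}(x)=\frac{\omega(x,0)}{2\pi i}\oint_{|w|=2K}w^j\,\frac{\xi^\sharp}{\sigma^\sharp}\,dw\qquad\text{for all }j\ge0.$$
Since $\xi^{(0)}=0$, the degree of $\xi^\sharp$ in $w$ is smaller than that of $\sigma^\sharp$. So $\xi^\sharp/\sigma^\sharp$ vanishes at $w=\infty$, and the displayed integrals are all the remaining coefficients of its Laurent expansion there. Hence $\xi^\sharp=0$. ∎

## 4. The dimension estimate

### 4.1. Cutting the curves

For each $q\in F\cap J$, choose coordinates $(z,x)$ centered at $q$ and defined near a closed bidisc $B_q=\{|z|\le1,\ |x|\le1\}$. After a general linear change and a rescaling, we may assume the following.

- The bidiscs are small, pairwise disjoint, and disjoint from $P$.
- The curve $\Gamma\cap B_q$ lies in $|x|<1$, and $q$ is its only point over $z=0$.
- The curve $\Gamma_{\rm red}\cap B_q$ is an unramified cover of $0<|z|\le1$.

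Let $N$ be the union of the $B_q$ and a thin closed neighbourhood of the rest of $J$, chosen disjoint from $F$. For large $n$, let $\Sigma_n\subset\widetilde C_n$ be the preimage of $N$, and let $\Sigma_n'$ be the closure of its complement.

Each branch of $F$ at $q$ has a parametrization $\zeta\mapsto(\zeta^k,x(\zeta))$ by the closed unit disc. The branch has multiplicity one in $\Gamma$. Hence, near its boundary circle, $C_n$ is parametrized by $\zeta\mapsto(\zeta^k,x_n(\zeta))$, where $x_n\to x$ uniformly on an annulus around $|\zeta|=1$. These circles form the common boundary of $\Sigma_n$ and $\Sigma_n'$, and $\Sigma_n$ lies on the side $|\zeta|\le1$.

Passing to a subsequence, we may assume that $g':=g(\Sigma_n')$ and $c':=c(\Sigma_n')$ do not depend on $n$. Outside $N$ and small neighbourhoods of the singular points of $F$, the curve $C_n$ is a graph over $F$. Every component of $\Sigma_n'$ meets this graph. Therefore
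$$g'\ge\gamma(F),\qquad c'\le c(F).\tag{4.1}$$

On each component of $\Sigma_n$, choose a standard system of $a$-cycles and $b$-cycles for the closed surface obtained by capping off its boundary.

### 4.2. Two analytic lemmas

The first lemma is a version of the classical area theorem.

**Lemma 4.1.** *Let $\kappa$ be a closed complex $1$-form on $\Sigma_n$, smooth in the interior and continuous up to the boundary. Assume that its periods over the $a$-cycles and the boundary circles vanish. Assume also that on each boundary circle a primitive $\sum c_j\zeta^j$ of $\kappa$ has $c_j=0$ for all $j>0$. Then $\|\kappa^{1,0}\|\le\|\kappa^{0,1}\|$.*

*Proof.* The period terms in the Riemann bilinear relation vanish. Writing $\psi$ for the primitive on a boundary circle, we get
$$\|\kappa^{1,0}\|^2-\|\kappa^{0,1}\|^2=i\int_{\Sigma_n}\kappa\wedge\bar\kappa=\sum_{\text{circles}}i\oint\psi\,d\bar\psi=2\pi\sum_{\text{circles}}\sum_j j\,|c_j|^2\le0.\qquad∎$$

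Let $\mathcal A$ be the Banach algebra of series $\sum_{j\in\mathbb Z} c_j\zeta^j$ with finite norm $\sum(1+|j|)|c_j|$. Let $\mathcal A_0$ and $\mathcal A_+$ be the subspaces of series supported in $j\ge0$ and in $j>0$, respectively. Let $\Pi\colon\mathcal A\to\mathcal A_+$ be the projection.

Fix $q\in F\cap J$. Let $r$ be an equation of $J_{\rm red}$ near $B_q$, and let $d$ be the degree of $F\cap B_q$ over the $z$-disc. Let $\mathcal B_q\cong\mathcal A_0^{d}$ be the space of functions
$$\chi=\sum_{j<d}\chi_j(z)\,x^j,\qquad\chi_j\in\mathcal A_0 .$$
These functions are holomorphic inside $B_q$, and of class $C^1$ on $B_q$. Restriction to the $b_q(F)$ boundary circles of $\Sigma_n$ in $B_q$ gives bounded operators
$$T_{q,n}\colon\mathcal B_q\to\mathcal A_+^{\,b_q(F)},\qquad\chi\mapsto\Pi(r\chi).$$
Let $\tau_q$ be the contribution of $q$ to $\tau(F,J)$.

**Lemma 4.2.** *For large $n$, the image of $T_{q,n}$ has codimension $\tau_q$. Moreover, $\|\chi\|\le M\|T_{q,n}\chi\|$ for a constant $M$ independent of $n$.*

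*Proof.* Uniform convergence on an annulus implies convergence in $\mathcal A$. Hence $T_{q,n}$ converges in norm to the operator $T_q$ defined in the same way by the circles of $F$. By the stability of the Fredholm index, it suffices to show that $T_q$ is injective with cokernel of dimension $\tau_q$.

Pulling back $r\chi$ to the branches of $F$ gives a map $\mathcal B_q\to\mathcal A_0^{\,b_q(F)}$. Both sides are free modules of rank $d$ over the algebra $\mathcal A_0$ in the variable $z$. The matrix of the map is holomorphic near the closed disc, and invertible away from $z=0$.

The functions holomorphic near the closed disc form a principal ideal domain. By the Smith normal form, the map is injective, and its cokernel can be computed on germs at $z=0$. If $\widetilde{\mathcal O}$ is the normalization of $\mathcal O_{F,q}$, the cokernel has dimension
$$\dim\widetilde{\mathcal O}/r\,\mathcal O_{F,q}=\delta_q(F)+(F\cdot J_{\rm red})_q .$$
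Since $r(q)=0$, the image lies in $\mathcal A_+^{\,b_q(F)}$, which has codimension $b_q(F)$. Thus the map is $T_q$, and its cokernel in $\mathcal A_+^{\,b_q(F)}$ has dimension $\tau_q$. ∎

### 4.3. The proof of the Main Theorem

Let $A_n\subset E_n$ be the subspace of vectors $\xi$ for which $\eta=\eta(\theta_n*\xi)$ satisfies the following conditions:

- **(a)** $\eta$ is holomorphic on $\Sigma_n$;
- **(b)** the periods of $\eta$ over the $a$-cycles and the boundary circles of $\Sigma_n$ vanish;
- **(c)** for every $q$, the tuple $\psi_q$ of primitives of $\eta$ on the boundary circles in $B_q$ satisfies $\Pi\psi_q\in\operatorname{im}T_{q,n}$.

Passing to a subsequence, we may assume that $A_n$ converges to a subspace $A\subset E$ of the same dimension.

**Proposition 4.3.** *The projection $\operatorname{pr}$ is injective on $A$.*

*Proof.* Let $\xi\in A$ satisfy $\xi^{(0)}=0$. Choose $\xi_n\in A_n$ with $\xi_n\to\xi$, and set $\eta_n:=\eta(\theta_n*\xi_n)$.

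We have $\theta_n*\xi_n\to\xi^{(0)}=0$. By (2.1), $\eta_n\to0$ uniformly on annuli around the boundary circles. Hence $\Pi\psi_{q,n}\to0$, where $\psi_{q,n}$ is the tuple of primitives. By (c) and Lemma 4.2,
$$\Pi\psi_{q,n}=T_{q,n}\chi_{q,n}\qquad\text{with}\qquad\|\chi_{q,n}\|\to0 .$$

Choose a smooth function $\beta_q$ on $B_q$, independent of $n$, that equals $1$ near $F\cap B_q$ and on $\{|z|\le1/2\}$, and vanishes near $J\cap\{|z|\ge3/4\}$. The function $\beta_q\,r\chi_{q,n}$ extends by zero to $\Sigma_n$. Set
$$\kappa_n:=\eta_n-\sum_q d(\beta_q\,r\chi_{q,n}).$$
By (a), (b) and the choice of $\chi_{q,n}$, the form $\kappa_n$ satisfies the hypotheses of Lemma 4.1. Its $(0,1)$-part is
$$\kappa_n^{0,1}=-\sum_q r\chi_{q,n}\,\bar\partial\beta_q .$$

For large $n$, the form $\bar\partial\beta_q$ on $C_n$ is supported on the sheets close to $J$ over $1/2\le|z|\le3/4$. This compact part of $J$ consists of smooth points of $\Gamma_{\rm red}$. By Lemma 3.2(2), $r=O(|\theta_n|)$ on these sheets. The curves $C_n$ have bounded area, so the norms of $\bar\partial\beta_q$ on them are bounded. Consequently,
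$$\|\kappa_n^{1,0}\|\le\|\kappa_n^{0,1}\|=O\Big(|\theta_n|\sum_q\|\chi_{q,n}\|\Big)=o(|\theta_n|).$$

Outside the bidiscs we have $\kappa_n=\eta_n$. On each $R_i$, choose a smooth point of $\Gamma_{\rm red}$ outside the bidiscs and outside the divisor of $\Omega$. Lemma 3.3 gives $\xi^\sharp=0$ near each of these points. By Lemma 3.2(3), $\xi=0$. ∎

**Proposition 4.4.** *We have*
$$\dim V-\dim Y\le g-g'+c'-1+\tau(F,J)+P\cdot J .$$
*If $P$ is disjoint from $\Gamma$, then $\dim V-\dim Y\le g-g'+\tau(F,J)$.*

*Proof.* Lemma 3.1 and Proposition 4.3 give $\dim Y\ge\dim A_n$. Since $\dim E_n=\dim V$, it remains to count the linear conditions (a), (b) and (c).

Inside $N$, the divisor $P$ meets $\Gamma$ only at the points of $P\cap J$, and none of these lies on $F$. So for large $n$ the pullback of $P$ has degree $P\cdot J$ on $\Sigma_n$. By Lemma 2.1, (a) imposes at most $P\cdot J$ conditions. By Lemma 4.2, (c) imposes at most $\tau(F,J)$ conditions.

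For (b), let $l$ be the number of boundary circles. The dual graph of the decomposition $\widetilde C_n=\Sigma_n\c\Sigma_n'$ has first Betti number $b=l-c(\Sigma_n)-c'+1$, and
$$g=g(\Sigma_n)+g'+b .$$
Given (a), the boundary periods of each component of $\Sigma_n$ sum to zero. Hence (b) imposes at most
$$g(\Sigma_n)+l-c(\Sigma_n)=g-g'+c'-1$$
conditions. This proves the first inequality.

If $P$ is disjoint from $\Gamma$, then $\eta$ is holomorphic on all of $\widetilde C_n$, so (a) is automatic. The boundary circles span a subspace of dimension $b$ in $H_1(\widetilde C_n,\mathbb C)$. Thus (b) imposes at most $g(\Sigma_n)+b=g-g'$ conditions. ∎

*Proof of the Main Theorem.* Combine Proposition 4.4 with (4.1). ∎

*Proof of Corollary 1.1.* Choose an irreducible curve $V\subset V_{g,\mathcal L}$ whose closure contains $F+J$. Its general member does not contain $J$, so $Y=\{F\}$ is a component of $\overline V_J$. Part (2) of the Main Theorem gives $1\le g-\gamma(F)$. ∎

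## 5. Severi varieties on K3 surfaces

In this section $S$ is any projective K3 surface, and $\Omega$ is its symplectic form.

We use the following standard facts; see [DS17]. Every component of $V_{g,\mathcal L}$ has dimension $g$. If $g\ge1$, the normalization of its general member is immersed, and $t\mapsto\eta(t)$ identifies the tangent space with the space of holomorphic differentials on the normalization.

Consider an irreducible family of divisors with general member $\sum a_iF_i$, where the $F_i$ are distinct and integral. After a generically finite base change, it maps with finite fibers to a product of components of Severi varieties, one for each $F_i$. Its dimension is therefore at most $\sum\gamma(F_i)$. We call the family *full* if equality holds. In that case the $F_i$ move independently, each in an entire component of its Severi variety.

**Lemma 5.1.** *Let $W$ be a component of a Severi variety whose general member has genus at least $3$ and non-hyperelliptic normalization. Then a general $F\in W$ is transverse to any fixed effective divisor $J$.*

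*Proof.* Suppose that the general member passes through a fixed point, or has a branch tangent to $J_{\rm red}$. Then all tangent differentials vanish at the corresponding point of the normalization. This is impossible, since the canonical system has no base point. In particular, $F$ avoids the singular points of $J_{\rm red}$.

Suppose that two branches of the general member pass through the same point of $J$. A first order deformation then fixes the intersection of one branch with $J$ if and only if it fixes that of the other. So the canonical system does not separate the two corresponding points, contrary to the assumption. ∎

### 5.1. The residual curve

**Theorem 5.2.** *Let $V$ be a component of $V_{g,\mathcal L}$, and let $J$, $Y$ and $F$ be as in the Main Theorem. Then*
$$\gamma(F)-\tau(F,J)\le\dim Y\le\gamma(F).$$
*In particular, if $Y$ contains a reduced curve transverse to $J$, then $Y$ is full.*

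*Proof.* The lower bound is part (2) of the Main Theorem, since $\dim V=g$. The upper bound was explained above. Finally, being reduced and transverse to $J$ is an open condition. ∎

### 5.2. Boundary divisors

**Theorem 5.3.** *Let $V$ be a component of $V_{g,\mathcal L}$, and let $\Delta\subset\overline V$ be a prime divisor whose general member $\Gamma$ is not integral. Write $\Gamma=R+\sum a_iF_i$, where $R$ is supported on rational curves and the $F_i$ are distinct integral curves of positive genus. Then one of the following holds:*

1. *$\sum\gamma(F_i)=g-1$, and $\Delta$ is full;*
2. *$\sum\gamma(F_i)=g$, all $a_i=1$, and some $F_i$ is not transverse to $\Gamma-F_i$;*
3. *$\sum\gamma(F_i)=g$, some $a_i\geq2$, and every $F_i$ with $a_i\ge2$ has genus one.*

*Proof.* The dimension bound above and stable reduction give
$$g-1=\dim\Delta\le\sum\gamma(F_i)\le g.$$
If the sum is $g-1$, we are in case (1). So assume that it is $g$.

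In a stable limit, the components covering $F_i$ have total degree $a_i$. If $a_i\ge2$ and $\gamma(F_i)\ge2$, the Riemann–Hurwitz formula shows that their genera add up to more than $\gamma(F_i)$. This is impossible. Thus either we are in case (3), or all $a_i=1$.

Suppose that all $a_i=1$, and that every $F_i$ is transverse to $J_i:=\Gamma-F_i$. Note that $J_i\ne0$. The non-integral curves form a proper closed subset of $\overline V$, so this subset coincides with $\Delta$ near $\Gamma$.

Let $Y_i$ be a component of $\overline V_{J_i}$ through $F_i$. Near $\Gamma$, the family $Y_i+J_i$ is contained in $\Delta$. By Theorem 5.2 it has dimension at least $\gamma(F_i)$.

Since $\Gamma$ is general, $\Delta$ is smooth at $\Gamma$, and each $F_j$ varies holomorphically along $\Delta$ near $\Gamma$. The family $Y_i+J_i$ moves $F_i$ and fixes all other components. The tangent spaces of these families are therefore linearly independent in $T_\Gamma\Delta$. It follows that $\dim\Delta\ge\sum\gamma(F_i)=g$, a contradiction. ∎

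### 5.3. Lifting degenerations

**Theorem 5.4.** *Let $V$ be a component of $V_{g,\mathcal L}$, let $J\ne0$ be effective, and let $Y$ be a component of $\overline V_J$. Assume that $Y$ contains an integral nodal curve $F'$ with the following properties:*

- *it is transverse to $J$;*
- *its genus is smaller than that of the general member of $Y$;*
- *its normalization is non-hyperelliptic of genus at least $3$.*

*Then $\overline V$ contains a component $V'$ of $V_{g-1,\mathcal L}$, and $F'+J\in\overline{V'}$.*

*Proof.* **Step 1. A divisor of singular curves.** Lift $Y$ to an irreducible subvariety $\widetilde Y$ of the normalization $\mathcal V$, and choose $v\in\widetilde Y$ over $F'+J$.

Each node $p$ of $F'$ lies outside $J$. By the Morse lemma with parameters, the curves near $v$ have a local equation $xy=u_p$ near $p$, where $u_p$ is holomorphic near $v$. The general member of $Y$ has fewer nodes than $F'$. So for some $p$, the function $u:=u_p$ is not identically zero.

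Let $\Delta\subset\mathcal V$ be the prime divisor containing a local component of $\{u=0\}$ at $v$. Such a divisor exists, because the set of pairs consisting of a curve and one of its singular points is algebraic. Let $v''$ be a general point of this local component, and let $\Gamma''$ be the corresponding curve.

**Step 2. The divisor $\Delta$ is full.** Remove from $F'$ small neighbourhoods of its nodes and of $F'\cap J$. What remains is connected, and $\Gamma''$ contains a graph over it. This graph lies on a single component $F''$ of $\Gamma''$, which has multiplicity one. Both branches of the node of $\Gamma''$ near $p$ belong to $F''$.

A stable limit of the normalizations of $F''$ has a component birational to $F'$. Since gonality does not increase on passing to a component of a stable limit, $F''$ is non-hyperelliptic of genus at least $3$.

Now approach $v''$ through curves of $V$ with $u\ne0$. In the stable limit, the two branches of $F''$ near $p$ are joined, so the dual graph has a cycle. Hence $\gamma(\Gamma''_{\rm red})\le g-1$. As $\dim\Delta=g-1$, equality holds and $\Delta$ is full.

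**Step 3. The curve $\Gamma''$ is integral.** Suppose that $J'':=\Gamma''-F''$ is non-zero. Since $\Delta$ is full, Lemma 5.1 shows that $F''$ is transverse to $J''$.

Let $Y''$ be a component of $\mathcal V_{J''}$ through $v''$. Near $v''$, the non-integral locus of $\mathcal V$ coincides with $\Delta$, so $Y''\subset\Delta$. The residual curves of $Y''$ near $v''$ therefore have genus $\gamma(F'')$, and they have a node near $p$. In particular, $\dim Y''\le\gamma(F'')$.

Apply Lemma 3.1 at a general point of $Y''$ close to $v''$, choosing the $v_n$ outside $\{u=0\}$. The curves $C_n$ smooth the node near $p$, and both branches of this node lie on the integral residual curve. Hence $g'\ge\gamma(F'')+1$. Proposition 4.4 now gives $\dim Y''\ge\gamma(F'')+1$, a contradiction.

Thus $\Gamma''$ is integral of genus $g-1$. The image of $\Delta$ has dimension $g-1$, so it is the closure of a component $V'$ of $V_{g-1,\mathcal L}$. By construction it contains $F'+J$. ∎

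## 6. Sharpness

**Example 6.1.** Let $V$ be the family of smooth plane curves of degree $d\geq 2$, and let $J$ be a line. Take $\Omega$ with poles along a general cubic. Then $Y=|\mathcal O(d-1)|$ has codimension $d+1$. Here $g-p_g(F)=d-2$, $\tau(F,J)=0$ and $P\cdot J=3$. So part (1) of the Main Theorem is an equality.

**Example 6.2.** Let $S'$ be a projective K3 surface with a symplectic involution. Let $\widetilde S$ be its blow-up at the eight fixed points, and let $\varphi\colon\widetilde S\to S$ be the quotient map. Then $S$ is a K3 surface. Let $q$ be one of the fixed points, and let $R\subset S$ be the image of the exceptional curve over $q$.

Fix $m\ge1$ and a sufficiently ample linear system on $S'$, with smooth members of genus $g$. Let $V$ be the family of the images in $S$ of its general members, and set $J:=mR$. The limits containing $J$ come from the curves of multiplicity at least $m$ at $q$. They form a family $Y$ of codimension $\binom{m+1}2$.

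A general residual curve $F$ has genus $g-\binom m2$. Since $\varphi$ is ramified over $R$, the curve $F$ is simply tangent to $R$ at $m$ points. Therefore
$$g-\gamma(F)+\tau(F,J)=\binom m2+m=\binom{m+1}2,$$
and part (2) is an equality for every $m$. The case $m=1$ shows that transversality cannot be dropped from Corollary 1.1, and that case (2) of Theorem 5.3 occurs.

**Example 6.3.** Let $S$ be the blow-up of a K3 surface at a point, and let $J$ be the exceptional curve. Let $V$ be the family of smooth curves in the pullback of a very ample linear system. Then $Y$ has codimension one, although $\gamma(F)=g$ and $\tau(F,J)=0$. The holomorphic $2$-form on $S$ vanishes along $J$. Thus the assumption that the divisor of $\Omega$ contains no component of $J$ is necessary.
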